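# Infinite-time collapse onto the Chandrasekhar solution without symmetry: criterion, profile and rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic–elliptic Keller–Segel system in $\mathbb R^n$ for arbitrary bounded data below the singular steady state $u_\star=2(n-2)|x|^{-2}$. For $n\ge10$ we give a necessary and sufficient condition for convergence to $u_\star$. Under natural tail assumptions, we show that the solution is asymptotic to a rescaled radial steady state, and we compute its scale. No symmetry is assumed. The main new tool is a monotonicity formula in which all nonradial interactions have a favourable sign.

## 1. Introduction

Let $n\ge3$, let $E$ be the fundamental solution of $-\Delta$, and let $\sigma=|S^{n-1}|$. We consider

$$u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad \nabla v=\nabla E*u,\tag{1}$$

with data

$$u_0\in L^\infty(\mathbb R^n),\qquad 0\le u_0\le u_\star:=\frac{2(n-2)}{|x|^2},\qquad u_0\not\equiv0.\tag{2}$$

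For $n\ge10$ put

$$\gamma=\frac{n-2-\sqrt{(n-2)(n-10)}}2,\qquad \beta=n-2-\gamma,\qquad N=n-2\gamma .$$

If $n=10$, then $\gamma=\beta=4$ and $N=2$. If $n\ge11$, then $2<\gamma\le3$ and $\beta-\gamma\ge3$.

### Previous results

The known results on this problem concern radial data. Global existence is treated in [BKP] and [CW, Proposition 1.1]. Senba [S] studied the stability of regular steady states and found unbounded global solutions for $n\ge11$.

Colasuonno and Winkler [CW] proved that $u(t)\to u_\star$ if $n\ge10$ and $u_\star-u_0=O(|x|^{-2-\theta})$ with $\theta>\beta$. For $n\le9$ they found a bounded absorbing set. They left nonradial data as an open problem.

The sharpest result is due to Naito and Senba [NS]. For radial data they show that $\|u(t)\|_\infty\to\infty$ if $u_\star-u_0=o(r^{-2-\gamma})$ when $n\ge11$, or $u_\star-u_0=o(r^{-6}\log r)$ when $n=10$. They also show that $u$ is bounded if the corresponding quotient has a positive lower limit. I know of no result giving the rate of this growth, even for radial data.

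For the supercritical semilinear heat equation, which has a comparison principle, analogous grow-up is studied in [PY, FWY, FKWY]. The inner–outer picture used below comes from that work. For (1) in the plane at mass $8\pi$, Buseghin and Collot [BC] recently determined the nonradial dynamics by other methods.

### New results

Let $U$ be the regular radial steady state with $U(0)=1$, so that $-\Delta\log U=U$. Put $U_\lambda=\lambda^{-2}U(\cdot/\lambda)$. Define the *deficits*

$$\phi(r,t)=\frac1{\sigma r^{n-2}}\int_{B_r}(u_\star-u(t)),\qquad \phi_0=\phi(\cdot,0),\qquad \Phi(r)=\frac1{\sigma r^{n-2}}\int_{B_r}(u_\star-U).$$

There are constants $c_n>0$ with $\Phi\sim c_nr^{-\gamma}$ for $n\ge11$ and $\Phi\sim c_{10}r^{-4}\log r$ for $n=10$. We say that *$u$ has scale $\lambda(t)$* if, as $t\to\infty$,

$$\sup_{|x|\le\sqrt t}\Big|\frac{u(x,t)}{U_{\lambda(t)}(x)}-1\Big|\to0\qquad\text{and}\qquad\lambda(t)^2\|u(t)\|_\infty\to1.\tag{3}$$

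All four theorems assume (2).

**Theorem 1 (criterion).** Let $n\ge10$. The solution is global, and the following are equivalent:

1. $\|u(t)\|_\infty\to\infty$ as $t\to\infty$.
2. $u(t)\to u_\star$ in $C^\infty_{\rm loc}(\mathbb R^n\setminus\{0\})$.
3. $\phi_0=o(\Phi)$ at infinity. That is, $\int_{B_R}(u_\star-u_0)$ is $o(R^\beta)$ if $n\ge11$, and $o(R^4\log R)$ if $n=10$.

If $\liminf_{r\to\infty}\phi_0/\Phi>0$, then $u$ is bounded.

**Theorem 2 (profile and exact rate).** Let $n\ge10$. Suppose that $u_0/u_\star\to1$ as $|x|\to\infty$, and that $\phi_0$ is regularly varying of index $-\theta$, where $2<\theta<n-\gamma$. Then $u$ has the scale $\lambda(t)$ defined by

$$\Phi\Big(\frac{\sqrt t}{\lambda(t)}\Big)=\kappa\,\phi_0(\sqrt t),\qquad \kappa=2^{\gamma-\theta}\,\frac{\Gamma(\frac{n-\gamma-\theta}2)}{\Gamma(\frac N2)} .$$

For example, if $\phi_0\sim Ar^{-\theta}$, then

$$\|u(t)\|_\infty\sim\begin{cases}\big(\frac{c_n}{\kappa A}\big)^{2/\gamma}\,t^{(\theta-\gamma)/\gamma},&n\ge11,\\[3pt] \big(\frac{c_{10}\theta}{8\kappa A}\big)^{1/2}\,t^{(\theta-4)/4}(\log t)^{1/2},&n=10.\end{cases}$$

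If $\phi_0\sim\Phi(\cdot/\lambda_0)$, then $u(t)\to U_{\lambda_0}$. So Theorem 2 also gives nonradial attraction to the regular steady states.

**Theorem 3 (the maximal rate).** For every datum (2) and $t\ge2$,

$$\|u(t)\|_\infty\le Ct^{N/\gamma}\quad(n\ge11),\qquad \|u(t)\|_\infty\le Ct^{1/2}(\log t)^{5/6}\quad(n=10).\tag{4}$$

Suppose also that $\phi_0=O(r^{-\theta})$ with $\theta>n-\gamma$, as happens when $u_0=u_\star$ outside a compact set.

(a) If $n\ge11$, then $M(t)=\int_0^\infty\phi\,r^{\beta+1}dr$ decreases to a limit $M_\infty>0$, and $u$ has the scale given by
$$\lambda(t)^\gamma=\frac{M_\infty}{2^{N-1}\Gamma(N/2)\,c_n}\,t^{-N/2}.$$

(b) If $n=10$, then $\|u(t)\|_\infty=t^{1/2}(\log t)^{5/6+o(1)}$.

**Theorem 4 (low dimensions).** If $3\le n\le9$, the solution is global and $\|u(t)\|_\infty\le C_n/t$ for all $t>0$.

I do not prove (3) in case (b), or at the transition exponent $\theta=n-\gamma$.

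### Method

System (1) has no comparison principle. Symmetrization bounds the concentration from above (§2), but it cannot show that a nonradial solution concentrates at all. The monotonicity formula of §3 gives the opposite bound at the scale $\sqrt t$. Sections 4–6 transfer this information, without loss and at every large time, to the scale $\lambda(t)\ll\sqrt t$. Section 7 completes the proofs.

## 2. Symmetrization and radial barriers

Write $D=r\partial_r$. Let $\bar w$ be the spherical mean of $w$, let $\tilde w=w-\bar w$, and let $w^*$ be the symmetric decreasing rearrangement. Put

$$h[w](r)=\frac1{\sigma r^{n-2}}\int_{B_r}w,\qquad h^\#[w]=h[w^*],\qquad \mathcal K=\{w\ge0:\ h^\#[w]\le2\}.$$

Then $\phi=2-h[u]$. We set $\phi^\#=2-h^\#[u]$ and $a=\phi-\phi^\#\ge0$.

Data (2) lie in $\mathcal K$. For $u\in\mathcal K$ we have $u^*\le2n/r^2$. Hence $u$ and $\nabla v$ are uniformly bounded in $L^{n/2,\infty}$ and $L^{n,\infty}$ respectively, and the functions $h[u]$ are equicontinuous on compact subsets of $(0,\infty)$.

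We use the standard local theory (see [BKP] and its references). A bounded nonzero datum in $\mathcal K$ has a unique mild solution, continuous in $L^\ell$ for $n/2<\ell<\infty$. For $t>0$ it is smooth, positive and vanishes at infinity. It continues as long as it stays bounded.

For radial solutions, $h=h[u]$ satisfies

$$r^2h_t=(D-2+h)(D+n-2)h.\tag{5}$$

Equivalently,

$$r^2\phi_t=\mathcal L\phi-\phi\,(D+n-2)\phi,\qquad \mathcal L=D^2+(n-2)D+2(n-2).\tag{6}$$

For $n\ge10$ we have $\mathcal L=(D+\gamma)(D+\beta)$. When $0\le\phi\le2$, (6) implies

$$\phi_t\ge\phi_{rr}+\frac{n-1-\phi}r\,\phi_r.\tag{7}$$

The next lemma is a form of the classical symmetrization inequality, applied to chemotaxis in [DNR].

**Lemma 2.1.** Let $w>0$ be smooth, vanish at infinity, and solve $w_t=\Delta w-\nabla\cdot(wX)+F$. Suppose that $\int_A(-\nabla\cdot X)\le\sigma r^{n-2}B(r,t)$ and $\int_AF\le\sigma r^{n-2}G(r,t)$ whenever $|A|=|B_r|$. Then $k=h^\#[w]$ satisfies, in the viscosity sense,
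$$r^2k_t\le(D-2+B)(D+n-2)k+r^2G .$$

*Proof.* Use the variable $\xi=|B_r|$, and put $\Pi(\xi)=\sigma r^{n-1}$. The function $m(\xi,t)=\sup_{|A|=\xi}\int_Aw$ has the continuous derivative $m_\xi=w^*$.

Let $\Psi$ touch $m$ from above at $(\xi_0,t_0)$, for $t\le t_0$. Put $\ell=w^*(\xi_0)=\Psi_\xi$ and $I(\tau)=-\int_{\{w>\tau\}}\Delta w$. An optimal set $A$ lies between $\{w>\ell\}$ and $\{w\ge\ell\}$. Since $\nabla w$ and $\Delta w$ vanish a.e. on $\{w=\ell\}$,
$$\Psi_t\le\int_Aw_t=-I(\ell)-\ell\int_A\nabla\cdot X+\int_AF .$$

The function $I$ is right-continuous, and $\int_\ell^{\ell'}I=\int_{\{\ell<w<\ell'\}}|\nabla w|^2$. Take $\xi<\xi_0$ and $\ell'=w^*(\xi)$. The coarea formula and the isoperimetric and Cauchy–Schwarz inequalities give
$$\Pi(\xi)^2(\ell'-\ell)^2\le(\xi_0-\xi)\int_\ell^{\ell'}I .$$
So $w^*(\xi)-\ell\le(\xi_0-\xi)\big(I(\ell)/\Pi(\xi_0)^2+o(1)\big)$. Integrating in $\xi$ gives $\Pi^2\Psi_{\xi\xi}\ge-I(\ell)$. Returning to the variable $r$ proves the claim. ∎

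The difference $h_1-h_2$ of a subsolution and a supersolution of (5) satisfies a linear inequality. Its drift is $(n-3+h_1)/r$, and its zero-order coefficient is $r^{-2}\big(Dh_2+(n-2)(h_1+h_2-2)\big)$. In every application below, this coefficient is bounded above on finite time intervals, and the $h_i$ are ordered at $r=0$ and grow at most linearly. So the comparison principle holds, using $\varepsilon e^{Ct}(1+r^2)$ as a penalty.

**Corollary 2.2.** Bounded data in $\mathcal K$ give global solutions that remain in $\mathcal K$. Let $u^\circ$ be the solution with $u^\circ(t_0)=u(t_0)^*$, and let $\phi^\circ$ be its deficit. Then $u^\circ$ is radially nonincreasing, and for $t\ge t_0$,
$$0\le\phi^\circ\le\phi^\#\le\phi,\qquad\|u(t)\|_\infty\le\|u^\circ(t)\|_\infty .$$

*Proof.* By Lemma 2.1, $h^\#[u]$ is a subsolution of (5). Compare it with $2$ and with $h[u^\circ]$, and do the same for $h^\#[u^\circ]$. This gives everything except global existence.

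Suppose $t_0=0$ and $u^\circ$ blows up at $T<\infty$. By (7), $\phi^\circ(\cdot,T/2)>0$ and $\phi^\circ(1,t)\ge c>0$ on $[T/2,T)$. For small $b>0$, the stationary supersolution $2r^2/(r^2+b)$ (cf. [CW]) then dominates $h[u^\circ]$ on $(0,1)\times[T/2,T)$. Hence $u^\circ\le2n/b$, a contradiction. ∎

From now on, "solution" means a solution of this kind.

Let $H=h[U]=2-\Phi$. Inserting

$$(1+\varepsilon)H(r/\lambda(t)),\qquad|\varepsilon|<1,\tag{8}$$

into $h_t-r^{-2}(D-2+h)(D+n-2)h$ gives $-(1+\varepsilon)\lambda^{-2}(\varepsilon HU+\lambda\lambda'DH)$. So wherever $|\lambda\lambda'DH|\le|\varepsilon|HU$, the function (8) is a supersolution if $\varepsilon<0$ and a subsolution if $\varepsilon>0$.

**Proof of Theorem 4.** For $3\le n\le9$, $H$ oscillates around $2$ [JL]. Choose $y_1$ and $\varepsilon<0$ with $(1+\varepsilon)H(y_1)\ge2$. On $(0,y_1]$ we have $|DH|\le CHU$. So (8), with $\lambda^2=\lambda_0^2+ct$ and $c=c(n)$ small, is a supersolution for $r<y_1\lambda(t)$. It dominates $h^\#[u]$ on the parabolic boundary if $\lambda_0$ is small. Letting $r\to0$ gives $\|u(t)\|_\infty\le1/(ct)$. ∎

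**In the rest of the paper $n\ge10$.** The next lemma is essentially known (see [JL, NS]).

**Lemma 2.3.** The function $p=-D\Phi/\Phi$ satisfies $0<p<\gamma$. As $r\to\infty$:

- if $n\ge11$, then $r^\gamma\Phi\to c_n>0$ and $\gamma-p=O(1/r)$;
- if $n=10$, then $r^4\Phi=c_{10}\log r+O(1)$ and $4-p=1/\log r+O((\log r)^{-2})$, where $c_{10}=6\int_0^\infty\Phi^2r^3dr$.

*Proof.* By (6), $Dp=(p-\gamma)(p-\beta)-\Phi(n-2-p)$, and $p\sim r^2/n$ at $0$. The right side is positive at $p=0$ and negative at $p=\gamma$. So $0<p<\gamma$ and $\Phi$ decreases. The same equation then gives $\liminf p>0$, hence $\Phi\to0$, hence $p\to\gamma$. Thus $\Phi=r^{-\gamma+o(1)}$. Integrating (6),
$$D(r^\gamma\Phi)=r^{\gamma-\beta}\int_0^r(n-2-p)\,\Phi^2y^{\beta-1}dy .$$
The claims follow. For the value of $c_{10}$, note that $\int p\Phi^2y^3dy=2\int\Phi^2y^3dy$. ∎

Consequently $U/u_\star\to1$ at infinity, $0\le DH\le CHU$, and $0\le\mathcal L\Phi\le C\Phi^2$. The function $r^\gamma\Phi$ increases. For $s<\gamma$, the function $r^s\Phi$ eventually decreases to $0$.

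By (6) and $\mathcal L\Phi\ge0$, the function $\vartheta(r,t)\Phi(r/\lambda(t))$ is a subsolution of (6) wherever $0\le\vartheta\le1$ and

$$r^2\big(\vartheta_t+p\vartheta\lambda'/\lambda\big)\le D^2\vartheta+(n-2-2p-\vartheta\Phi)D\vartheta .\tag{9}$$

Here $p$ and $\Phi$ are evaluated at $r/\lambda$.

**Lemma 2.4.** Let $u$ be a radially nonincreasing solution, and let $Y,\mu,c>0$.

(a) If $c\le\frac12$ and $\phi(Y,t)\ge c\Phi(Y)$ on $[0,Y^2]$, then $\phi(\cdot,Y^2)\ge\frac c2\Phi$ on $(0,Y]$.

(b) There is $T_0=T_0(Y,\mu,c)$ such that the following holds for $T\ge T_0$.

- If $\phi(Y,t)\ge\Phi(Y/\mu)+c$ on $[0,T]$, then $\phi(\cdot,T)\ge\Phi(\cdot/\mu)$ on $(0,Y]$. In particular $\|u(T)\|_\infty\le\mu^{-2}$.
- If $\phi(Y,t)\le\Phi(Y/\mu)-c$ on $[0,T]$, then $\phi(\cdot,T)\le\Phi(\cdot/\mu)$ on $(0,Y]$.

*Proof.* (a) Take $\lambda=1$ and $\vartheta=\frac c2\big((r^2+2t)/Y^2-1\big)_+$. Then (9) holds where $\vartheta>0$, because $n-2-2p-\vartheta\Phi\ge-1$.

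(b) In the first case, (a) gives $h(\cdot,Y^2)\le2-c'$ on $(0,Y]$, with $c'=c'(Y,c)>0$. Take $\varepsilon=-\min(c,c')/4$. Then (8) lies above $h$ at time $Y^2$ if $\lambda$ is small enough.

In the second case, $h/r^2$ is nonincreasing, so $h(r,0)\ge cr^2/Y^2$. Take $\varepsilon=c/2$. Then (8) lies below $h$ at time $0$ for some $\lambda=\lambda(Y,\mu,c)\ge\mu$.

In both cases let $\lambda^2$ move linearly to the value $\mu^2$ at time $T$. For $T\ge T_0$ this motion is slow enough for (8) to be a barrier, and the ordering at $r=Y$ holds throughout. ∎

For $\ell>0$ put

$$J(r,\ell)=\int_{B_r^c}(u-\ell)_++\int_{B_r}(\ell-u)_+=\int(u-\ell)_+-\int_{B_r}(u-\ell).$$

We have $\int(u-\ell)_+=\sup_A\int_A(u-\ell)$, which is at most $\int(u_\star-\ell)_+$ for $u\in\mathcal K$. Therefore

$$\sigma r^{n-2}a(r)\le J(r,\ell),\qquad J(r,u_\star(r))\le\sigma r^{n-2}\phi(r).\tag{10}$$

For data (2), the first inequality with $\ell=u_\star(r)$ gives

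$$\sigma r^{n-2}\phi_0^\#(r)\ge\int_{B_r}\min\{u_\star-u_0,\ u_\star-u_\star(r)\}\ge\tfrac34\int_{B_{r/2}}(u_\star-u_0).\tag{11}$$

In particular $\phi_0^\#\ge c(1+r)^{2-n}$.

**Proof of (4).** For $t\ge t_0$, with $t_0$ large, put $r_1=\sqrt t/\log t$ and $j=r_1^2/(2t)$. Let $\vartheta=1$ for $r\le r_1$, and
$$\vartheta=e^S,\qquad S=-\frac{r^2-r_1^2}{4t}+j\log\frac r{r_1}\qquad\text{for } r\ge r_1 .$$
Then $\vartheta$ is $C^1$ and piecewise smooth, and $\vartheta\le1$. Define $\lambda$ by $\lambda'/\lambda=-\alpha/t$, with $\lambda(t_0)\le t_0^{-N/(2\gamma)}$, where
$$\alpha=\frac N{2\gamma}+(\log t)^{-3/2}\quad(n\ge11),\qquad\alpha=\frac14+\frac5{12\log t}+(\log t)^{-3/2}\quad(n=10).$$

Inequality (9) is clear for $r<r_1$. For $r>r_1$ we have
$$S_t\le\frac{r^2}{4t^2},\qquad DS=j-\frac{r^2}{2t}\le0,\qquad D^2S=-\frac{r^2}t .$$
So (9) follows from $p\alpha\ge\frac n2-p+j$. In this region $r/\lambda\ge t^{1/2+N/(2\gamma)}/\log t$, and Lemma 2.3 gives the required inequality for large $t_0$. For instance, when $n=10$,
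$$\frac{5+j}p-1\le\frac14+\frac5{12\log t}+O\Big(\frac{\log\log t}{\log^2t}\Big).$$

By (11) and the boundedness of $u_0$, the subsolution at time $t_0$ lies below $\phi_0^\#$ if $\lambda(t_0)$ is small. Hence, with $u^\circ(0)=u_0^*$,

$$\phi^\circ(r,t-t_0)\ge\vartheta(r,t)\,\Phi(r/\lambda(t)).\tag{12}$$

Letting $r\to0$ gives $\|u(t-t_0)\|_\infty\le\lambda(t)^{-2}$, which is (4). ∎

## 3. The monotonicity formula

For a general solution, integrating (1) over $B_r$ gives

$$r^2\phi_t=\mathcal L\phi-r^2(u_\star-\bar u)\phi+r^2\,\overline{\tilde u\,D\tilde v}.\tag{13}$$

Put $P_1=\overline{(D\tilde v)^2}$ and $P_2=\overline{|\nabla_{S^{n-1}}\tilde v|^2}$. We have $-r^2\tilde u=(D^2+(n-2)D+\Delta_{S^{n-1}})\tilde v$ and $r^2(u_\star-\bar u)=(D+n-2)\phi$. So (13) becomes the exact identity

$$r^2\phi_t=\mathcal L\phi-\big(\tfrac12D+n-2\big)(\phi^2+P_1)+\tfrac12DP_2 .\tag{14}$$

For $b\in\{\gamma,\beta\}$ and $R>0$, let $\omega=\omega_{b,R}=r^b(1+r^2/R^2)^{-b/2}$. With $\mathcal L^*=(D-\gamma)(D-\beta)$,
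$$0<D\omega\le b\,\omega,\qquad|\mathcal L^*\omega|\le C\,r^2R^{-2}\omega .$$
Define
$$Q_\omega=\int_0^\infty\Big[\big((n-2)\omega-\tfrac12D\omega\big)(\phi^2+P_1)+\tfrac12(D\omega)P_2\Big]\frac{dr}r .$$
Every term in $Q_\omega$ is nonnegative.

We also use the scale-invariant quantities
$$\Theta(\rho,t)=\rho^{-\beta-2}\int_0^\infty\phi\,\omega_{\beta,\rho}\,r\,dr,\qquad[w]_\rho=\rho\int_{\mathbb R^n}\frac{|w|\,dx}{(\rho+|x|)^{n-1}} .$$
Note that $\rho^{\beta+2}\Theta$ increases with $\rho$, and that $[u]_\rho\le C$ on $\mathcal K$.

**Lemma 3.1.** For $u\in\mathcal K$ we have $[u-u_\star]_\rho^2\le C\,\Theta(\rho)$.

*Proof.* Put $f=|u-u_\star|$. Integrating the second inequality of (10) over $r\in[\frac12,4]$ gives
$$\int_{1\le|x|\le2}\min(f,f^2)\le C\int_{1/2}^4\phi\,dr .$$
As $\phi\le2$, it follows that $\int_{1\le|x|\le2}f\le C(\int_{1/2}^4\phi\,dr)^{1/2}$. By scaling,
$$\int_{2^j\le|x|\le2^{j+1}}f\le C\,2^{j(n-2)}\max\{2^{-j(\beta+2)/2},2^{-j}\}\,\Theta(1)^{1/2}.$$
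Multiply by $(1+2^j)^{1-n}$ and sum over $j\in\mathbb Z$. This is the case $\rho=1$, and scaling gives the rest. ∎

**Proposition 3.2.** If $\int_1^\infty\phi(r,t_0)\,r\,dr<\infty$, then for $t\ge t_0$, in time-integrated form,

$$\frac d{dt}\int_0^\infty\phi\,\omega\,r\,dr=\int_0^\infty\phi\,\mathcal L^*\omega\,\frac{dr}r-Q_\omega .\tag{15}$$

In particular,

$$\Theta(\rho,t)\le e^{C(t-t_0)/\rho^2}\,\Theta(\rho,t_0).\tag{16}$$

Moreover, with $u^\circ(t_0)=u(t_0)^*$ and $t_0\le t\le t_0+2R^2$,

$$\int(\phi-\phi^\circ)(t)\,\omega\,r\,dr+\int_{t_0}^t\!\!\int\big[(a^2+P_1)\,\omega+P_2\,D\omega\big]\frac{dr}r\,dt'\le C\int a(t_0)\,\omega\,r\,dr.\tag{17}$$

*Proof.* Test (14) against $\omega\,dr/r$, cut off at $r\sim R'\gg R$. There is no contribution from $r=0$. Since $\omega$ is bounded, the cutoff error is at most
$$C_R\int_{R'}^{2R'}(\phi+P_1+P_2)\,\frac{dr}r .$$
This is bounded uniformly in $R'$ and $t$, because $\nabla v$ is bounded in $L^{n,\infty}$. By Gronwall's lemma, $\int\phi\,\omega\,r\,dr$ is locally bounded in time.

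Hence $\Theta(R',t)\to0$ as $R'\to\infty$. By Lemma 3.1, the rescalings of $\nabla v$ by $R'$ tend to $-2x/|x|^2$ in $L^1_{\rm loc}$, and by interpolation in $L^2_{\rm loc}$. So the cutoff error tends to $0$ for each $t$. Dominated convergence gives (15), and (16) follows.

For (17), subtract (15) for $u^\circ$, where $P_1=P_2=0$. Use $\phi-\phi^\circ\ge0$ and $\phi^2-(\phi^\circ)^2\ge a^2$, and apply Gronwall's lemma. ∎

## 4. An ε-regularity lemma

Smallness of $\Theta$ gives only $L^1$ information, which is supercritical. Membership of $\mathcal K$ upgrades it to regularity.

**Lemma 4.1.** There is $\varepsilon_0>0$ with the following property. Let $u$ be a solution on $[-1,0]$ with $\bar\Theta:=\sup_t\Theta(1,t)\le\varepsilon_0$. Then $u\le C$ on $\{|x|\ge\frac14\}\times[-\frac12,0]$.

Let $v_\star=-2\log|x|$. On $\{\frac12\le|x|\le2\}\times[-\frac14,0]$, for all $j\ge0$,
$$|\nabla^j(u-u_\star)|+|\nabla^{j+1}(v-v_\star)|\le C_j\bar\Theta^{1/2},\qquad|\nabla^j\tilde u|+|\nabla^{j+1}\tilde v|\le C_j\sup_t\,[\tilde u(t)]_1 .$$
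On the same set, $\phi$ is bounded by $C\bar\Theta$ in a space-time Hölder norm.

*Proof. Step 1: small concentration away from the origin.* Fix a small $\eta>0$. Take a smooth $\chi$ with $\eta\le\chi\le1$, $\chi=\eta$ on $B_{1/32}$, and $\chi=1$ outside $B_{1/16}$. Then $w=\chi u$ solves the equation of Lemma 2.1 with
$$X=\nabla v+2\nabla\log\chi,\qquad F=u\Delta\chi+u\nabla v\cdot\nabla\chi .$$
As $u\nabla v$ is bounded in $L^{n/3,\infty}$, we may take $B=2+C_\eta r^2$ and $G=C_\eta/r$ for $r\le1$. For $k=h^\#[w]$ we also have $(D+n-2)k=r^2w^*\le2n$. Hence
$$k_t\le k_{rr}+\frac{n-1}rk_r+\frac{C_\eta}r\qquad(0<r<1).$$

At each time $t$ there is $r_1\in[\frac1{64},\frac1{32}]$ with $\phi(r_1,t)\le C\varepsilon_0$. By (10),
$$k(r,t)\le2\eta+Cr^2+C\varepsilon_0r^{2-n}.$$
Also $k(0,\cdot)=0$ and $k(1,\cdot)\le2$. Compare $k$ with the solution of the heat equation in $\mathbb R^n$ that has this right side as datum and $C_\eta/|x|$ as source. This gives
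$$k(r,t+\tau)\le2\eta+C\tau+C\varepsilon_0\tau^{1-n/2}+C_\eta\sqrt\tau\le3\eta\qquad(r\le\sqrt\tau),$$
if we choose first $\tau\le1/64$ and then $\varepsilon_0$ small.

*Step 2: boundedness.* We use the usual point-selection argument. Let $|x_0|\ge\frac14$ and $t_0\ge-\frac12$, and put $d=\max(|x-x_0|,\sqrt{t_0-t})$. Maximize $(\sqrt\tau-d)^2u$ over $\{d\le\sqrt\tau\}$.

If the maximum exceeds $4$, rescale about the maximum point so that $u(0,0)=1$ and $u\le4$ on $B_1\times[-1,0]$. The class $\mathcal K$ is invariant under this rescaling, so $|\nabla v|\le C$ on $B_{1/2}$. Interior Hölder estimates give $\int_{B_1}u(\cdot,0)\ge c(n)$. Step 1 bounds this integral by $3\sigma\eta$, which is a contradiction for small $\eta$. So $u(x_0,t_0)\le4/\tau$. Interior estimates now bound the spatial derivatives of $u$ and $\nabla v$.

*Step 3: differences.* Let $u'$ be $u_\star$ or a rotation of $u$. Then $f=u-u'$ solves
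$$f_t=\Delta f-\nabla\cdot(f\nabla v+u'\,\nabla E*f).$$
On nested annuli $A\Subset A'$ we have $\|\nabla E*f\|_{L^\ell(A)}\le C(\|f\|_{L^\ell(A')}+[f]_1)$, and likewise for derivatives. The localized Duhamel formula therefore improves $L^\infty_tL^\ell_x$ bounds to $L^\infty_tL^{\ell'}_x$ bounds whenever $1/\ell-1/\ell'<1/n$.

Iterating from $\ell=1$, and then using interior estimates, bounds $f$, $\nabla E*f$ and their spatial derivatives by $C\sup_t[f]_1$. The choice $u'=u_\star$ and Lemma 3.1 give the first estimate. Averaging over rotations gives the second.

Finally, (13) is now a linear parabolic equation for $\phi$ with bounded coefficients. Its source and the local $L^1$ norm of $\phi$ are both $O(\bar\Theta)$. This gives the Hölder bound. ∎

## 5. A linear Liouville theorem

**Lemma 5.1.** Let $1<q_0<q$ and $2<q<\frac{n-2}2$. Suppose that $w$ has zero spherical means and solves

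$$w_t=\nabla\cdot\big(u_\star\nabla(w/u_\star-E*w)\big)\quad\text{on }(\mathbb R^n\setminus\{0\})\times(-\infty,0].\tag{18}$$

If $|\nabla^jw|\le C_jr^{-2-j}(r^{-q}+r^{-q_0})$ for all $j\ge0$, then $w=0$.

Equation (18) is the linearization of (1) at $u_\star$. The condition $q_0>1$ excludes the translation modes.

*Proof.* After a one-sided mollification in time, we may assume that all time derivatives of $w$ obey bounds of the same form.

Suppose a function obeys these bounds near $0$, and obeys them with an exponent $\alpha\in(0,n-2)$ in place of $q_0$ at infinity. Then its Newtonian potential is $O(r^{-q})$ at $0$ and $O(r^{-\alpha})$ at infinity, with the corresponding derivative bounds. By (18), each time derivative therefore improves $\alpha$ by $2$. So for some $m$, both $f=\partial_t^mw$ and $f_t$ obey the bounds with $\alpha=n-3$.

Put $\psi=f/u_\star-E*f$ and $\mathcal E(t)=\int f\psi$. The integrand has a time-independent integrable majorant. Since $2(n-2)\le(n-2)^2/4$, Hardy's inequality gives $\int u_\star g^2\le\int|\nabla g|^2$. With $g=E*f$ and Cauchy–Schwarz, this yields $\mathcal E\ge0$.

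Near the origin, $\Delta\psi-\frac2r\psi_r=f_t/u_\star=O(r^{-q})$ and $\psi=O(r^{-q})=o(r^{4-n})$. The barriers $\pm(Cr^{2-q}+\varepsilon r^{4-n})$ give $\psi=O(r^{2-q})$. When we integrate by parts, the boundary term at the origin is thus $O(r^{n-2-2q})\to0$. The term at infinity also vanishes. Hence
$$\mathcal E'=2\int f_t\psi=-2\int u_\star|\nabla\psi|^2 .$$

As $\mathcal E$ is bounded, the right side tends to $0$ along some sequence $t_i\to-\infty$. By the Poincaré inequality on spheres, $\psi(t_i)\to0$ in $L^2_{\rm loc}(\mathbb R^n\setminus\{0\})$, so $\mathcal E(t_i)\to0$. Since $\mathcal E$ is nonnegative and nonincreasing, $\mathcal E\equiv0$. Thus $\nabla\psi=0$ and $f_t=0$. So $w$ is a bounded polynomial in $t$, and is therefore stationary.

Let $g=E*w$, and project onto a spherical harmonic with eigenvalue $\Lambda\ge n-1$. The coefficient of $w/u_\star-g$ is a combination of powers $r^{-\alpha}$ with $\alpha(\alpha+4-n)=\Lambda$. One root is negative and the other exceeds $n-4$. Neither lies in $[q_0,q]$, so $w=u_\star g$.

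The coefficient of $g$ is then a combination of powers with $\alpha(n-2-\alpha)=2(n-2)-\Lambda\le n-3$. These roots satisfy $\alpha\le1$ or $\alpha\ge n-3$. So $g=0$ and $w=0$. ∎

## 6. From the parabolic scale to the core

**Proposition 6.1.** Fix $s\in(2,\gamma)$ and $\mu\ge0$. Let $u_k$ be solutions on $[\frac12,1]$, let $L_k\to0$, and put $\zeta_k=\Phi(1/L_k)$. Assume:

- **(H1)** Uniformly in $k$ and $t$, $\phi_k(r,t)\le C\Phi(r/L_k)$ for $r\le\frac12$, and $\Theta_k(\rho,t)\le C\zeta_k\rho^{-s}$ for $\rho\ge1$.
- **(H2)** $r^\gamma\phi_k/\zeta_k\to z$ locally uniformly on $(0,\frac12]\times[\frac12,1]$, and $z(r,t)\to\mu^\gamma$ as $(r,t)\to(0,1)$.

Then:

(a) If $z\equiv0$, then $\sup_{\varepsilon L_k\le r\le1/2}\phi_k(r,1)/\Phi(r/L_k)\to0$ for every $\varepsilon>0$.

(b) If $\mu>0$, then $\sup_{|x|\le1/4}|u_k(x,1)/U_{\mu L_k}(x)-1|\to0$ and $(\mu L_k)^2\|u_k(1)\|_\infty\to1$.

*Proof.* We mostly drop the index $k$, and write $y=r/L$. By (H1) and Lemma 2.3,

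$$\Theta(\rho,t)\le C\Phi(\rho/L)+C\zeta\rho^{-2}\le C\Phi(\rho/L)\le C\zeta\rho^{-\gamma}\qquad(L\le\rho\le1).\tag{19}$$

*Step 1: the nonradial part.* Let $q=(\gamma+3)/2$, so that $2<q<\frac{n-2}2$. We claim that

$$[\tilde u(t)]_\rho\le CW(\rho),\qquad W(\rho)=(L/\rho)^q+\zeta^{1/2}\rho^{-s/2},\qquad\rho>0,\ t\in[\tfrac34,1].\tag{20}$$

Let $S_k$ be the supremum of $(t-\frac12)^{1/2}[\tilde u(t)]_\rho/W(\rho)$ over $\rho>0$ and $t\in[\frac12,1]$. The quotient $[\tilde u]_\rho/W(\rho)$ is at most $C(\rho/L)^q$. By Lemma 3.1, (H1) and (19), it is also at most $C\max(1,1/\rho)$. So $S_k<\infty$.

Suppose $S_k\to\infty$ along a subsequence. Choose $(\rho_k,t_k)$ where the value is at least $S_k/2$. The two bounds force $\rho_k/L\to\infty$ and $(t_k-\frac12)/\rho_k^2\to\infty$.

Rescale by $\rho_k$ about $(0,t_k)$. By (19) and Lemma 4.1, the rescaled $u$ and $\nabla v$ converge to $u_\star$ and $\nabla v_\star$, with all spatial derivatives, locally uniformly on $(\mathbb R^n\setminus\{0\})\times(-\infty,0]$. Put
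$$w_k(x,t)=\frac{\rho_k^2\,\tilde u(\rho_kx,\,t_k+\rho_k^2t)}{[\tilde u(t_k)]_{\rho_k}} .$$
Then $[w_k(0)]_1=1$. Also $[w_k(t)]_\rho\le4(\rho^{-q}+\rho^{-s/2})$ for all $\rho>0$, on time intervals exhausting $(-\infty,0]$.

By Lemma 4.1 and the equation, a subsequence converges locally to a function $w$ obeying the bounds of Lemma 5.1 with $q_0=s/2$. Moreover
$$\int_{B_\rho}|w_k|\le C\rho^{n-2-q}\quad(\rho\le1),\qquad\int_{|x|>\rho}|w_k|\,|x|^{1-n}\le C\rho^{-1}\quad(\rho\ge1).$$
Hence $[w(0)]_1=1$, and $\nabla E*w_k\to\nabla E*w$ locally. Since $[\tilde u(t_k)]_{\rho_k}\to0$, the quadratic terms disappear and $w$ solves (18). This contradicts Lemma 5.1, and (20) is proved.

Fix a large $K$. For $KL\le r=|x|\le\frac14$ and $t\in[\frac78,1]$, Lemma 4.1 gives

$$r^2|u-u_\star|+r^3|\nabla(u-u_\star)|\le C\Phi(y)^{1/2}\le1,\qquad r^2|\tilde u|+r|\nabla\tilde v|\le CW(r).\tag{21}$$

It also gives $u\le C$ for $|x|\ge\frac14$.

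*Step 2: the intermediate region.* Let $\mathcal P=r^2\partial_t-\mathcal L$ and $\psi=\phi-\mu^\gamma\Phi(y)$. Since $\gamma>2$, we have $\Phi^{3/2}\le Cy^{-\gamma-1}$. So (13) and (21) give
$$|\mathcal P\psi|\le C(y^{-\gamma-1}+\zeta r^{-s}),\qquad|\psi|\le C\Phi(y).$$
We work on $[KL,\delta]\times[1-\delta,1]$, with $\delta\le\frac18$ fixed and $k$ large. By (H2), $|\psi|\le\varepsilon_\delta\Phi(y)$ at $r=\delta$, where $\varepsilon_\delta\to0$ as $\delta\to0$.

We use three nonnegative functions.

- Let $Z_1=e^{-(t-1+\delta)/\delta^2}(2-r^2/\delta^2)\Phi(y)$. Since $\mathcal L(r^2\Phi)=r^2(\mathcal L\Phi+(2n-4p)\Phi)\ge2Nr^2\Phi$, we have $\mathcal PZ_1\ge-2\mathcal L\Phi\ge-Cy^{-\gamma-1}$.
- Let $Z_2=2\delta^{\gamma-s}\Phi(y)-\zeta r^{-s}$. It is nonnegative because $y^s\Phi$ decreases for $y\ge K$ and $\Phi(\delta/L)/\zeta\to\delta^{-\gamma}$. We have $\mathcal PZ_2\ge(\gamma-s)(\beta-s)\zeta r^{-s}-Cy^{-\gamma-1}$.
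- Let $Z_3=y^{-\gamma-1}$ if $n\ge11$, and $Z_3=2y^{-4}-y^{-5}$ if $n=10$. Then $\mathcal PZ_3\ge y^{-\gamma-1}$, and $Z_3=o(\Phi(y))$ as $y\to\infty$.

Choose $C_1$ and then $C_2$ large, independently of $\delta$ and $k$. The maximum principle gives $|\psi|\le\varepsilon_\delta\Phi+C_1(Z_1+Z_2)+C_2Z_3$. So for each $\varepsilon>0$ there are $\delta$ and $Y_0$ such that, for large $k$,

$$|\phi-\mu^\gamma\Phi(y)|\le\varepsilon\Phi(y)\qquad\text{for }Y_0L\le r\le\delta,\quad 1-\tfrac\delta2\le t\le1 .\tag{22}$$

*Step 3: the core is almost radial.* For a small fixed $r_0$, we claim that
$$a(r,t)\le CW(r)^2\qquad(2KL\le r\le r_0,\ \ \tfrac78\le t\le1).$$
Use (10) with $\ell=\bar u(r,t)$. By (21) and the bound following it, $u<\ell$ outside $B_{2r}$, and $u>\ell$ on $B_{r/2}\setminus B_{KL}$. In the annulus between, $u_r\le-cr^{-3}$, while $|u-\ell|\le CWr^{-2}$ on $\partial B_r$. So the annulus contributes at most $CW^2r^{n-2}$ to $J$. The ball $B_{KL}$ contributes at most $Cr^{n-2}(L/r)^n$. As $n>2q$, the claim follows.

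Now rescale by $L$ about $(0,1)$. The radial variable becomes $y$, and the time interval becomes $[-1/(8L^2),0]$. Put $\eta=\zeta L^{-s}\to0$ and $R=\eta^{-1/(2\gamma)}$. Then $R\to\infty$ and $R\le CL^{-1/2}$.

We have $a\le C(y^{-\gamma-3}+\eta y^{-s})$ for $1\le y\le r_0/L$. By (H1), $\int_{r_0/L}^\infty a\,y\,dy\le C\zeta L^{-2}\le C\eta$. With $\omega=\omega_{\gamma,R}\le\min(y,R)^\gamma$, it follows that

$$\int_Y^\infty a\,\omega\,y\,dy\le CY^{-1}+C\eta^{1/2}\qquad(Y\ge1).\tag{23}$$

In particular $\int_0^\infty a\,\omega\,y\,dy\le C$. Apply (17) on $[-2R^2,-R^2]$. It yields a time $t_1$ in this interval with $\int a(t_1)^2\omega\,dy/y\le CR^{-2}$. By (23) and Cauchy–Schwarz, $\int a(t_1)\,\omega\,y\,dy\to0$.

Let $u^\circ$ start from $u(t_1)^*$, and apply (17) again. By equicontinuity in $y$,

$$\sup_{-R^2\le t\le0}(\phi-\phi^\circ)(y,t)\to0\quad\text{locally uniformly in }y>0 .\tag{24}$$

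*Step 4: identification of the core.* Take $\mu_+>\mu$ and, if $\mu>0$, take $\mu_-\in(0,\mu)$. Recall that $\Phi(Y/\mu_\pm)/\Phi(Y)\to\mu_\pm^\gamma$. By (22) and (24), for each large $Y$ there is $c>0$ such that, for large $k$,
$$\Phi(Y/\mu_-)+c\le\phi^\circ(Y,t)\le\Phi(Y/\mu_+)-c\qquad(-R^2\le t\le0).$$
The lower bound is omitted if $\mu=0$. Lemma 2.4(b) gives
$$\Phi(\cdot/\mu_-)\le\phi^\circ\le\Phi(\cdot/\mu_+)\qquad\text{on }(0,Y]\times[-1,0].$$

If $\mu=0$, this and (24) give $\phi(y,0)\to0$ locally uniformly in $y>0$. Together with (22) and (H2), this proves (a).

If $\mu>0$, then $\|u(t)\|_\infty\le\mu_-^{-2}$ on $[-1,0]$, so the functions $u(\cdot,0)$ are precompact in $C_{\rm loc}$. Every limit $u_\infty$ satisfies $h[u_\infty]=H(\cdot/\mu)\ge h^\#[u_\infty]$. Thus $u_\infty$ is radially nonincreasing and equals $U_\mu$. For large $y$, both $u/u_\star$ and $U_\mu/u_\star$ are close to $1$, by (21) and Lemma 2.3. This proves (b). ∎

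Proposition 6.1 also supplies its own hypothesis (H1), as we now show. Call a continuous positive function $\zeta(t)\to0$ a *gauge* for $u$ if, for large $t$, we have $\zeta(t')\asymp\zeta(t)$ for $t'\in[t/2,t]$, and
$$\Theta(\rho,t)\le C\zeta(t)(\sqrt t/\rho)^s\qquad(\rho\ge\sqrt t)$$
with some $s\in(2,\gamma)$. Define $\lambda_\zeta(t)$ by $\Phi(\sqrt t/\lambda_\zeta)=\zeta$. Then $\lambda_\zeta=o(\sqrt t)$, and $\lambda_\zeta(t')\asymp\lambda_\zeta(t)$ for $t'\in[t/2,t]$.

Lemma 4.1 at scale $r/2$ gives, for each $\delta>0$ and large $t$,

$$\phi\le C_\delta\zeta(t),\qquad|u/u_\star-1|\le C_\delta\zeta(t)^{1/2}\qquad(\delta\sqrt t\le r\le\sqrt t).\tag{25}$$

**Proposition 6.2.** If $\zeta$ is a gauge, then $\phi(r,t)\le C\Phi(r/\lambda_\zeta(t))$ for $r\le\sqrt t$ and all large $t$.

*Proof.* Let $L(t)$ be the infimum of all $L>0$ such that $\phi(r,t)\le\Phi(r/L)$ for $L\le r\le\sqrt t/2$. By (25), $L(t)=o(\sqrt t)$, and $\phi\le C\Phi(r/\max(L,\lambda_\zeta))$ for $r\le\sqrt t$. So it suffices to bound $L/\lambda_\zeta$.

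If this ratio is unbounded, choose $t_k\to\infty$ at which it tends to infinity and is at least half of its supremum over $[t_k/2,t_k]$. Consider

$$u_k(x,t)=t_k\,u(\sqrt{t_k}\,x,\,t_kt)\tag{26}$$

with $L_k=L(t_k)/\sqrt{t_k}$. Then (H1) holds. Since $\zeta(t_k)=o(\Phi(1/L_k))$, (25) gives (H2) with $z\equiv0$. By Proposition 6.1(a) and $\Phi(2y)\ge2^{-\gamma}\Phi(y)$, we get $L(t_k)\le L(t_k)/2$ for large $k$. This is a contradiction. ∎

## 7. Proofs of Theorems 1–3

### Proof of Theorem 1

Global existence is Corollary 2.2, and 2 ⇒ 1 is clear.

*3 ⇒ 2.* Since $2<\gamma<\beta+2$, we have $\Theta(\rho,0)=o(\Phi(\rho))$. By (16), $\zeta=\Phi(\sqrt t)$ is a gauge, with $\lambda_\zeta=1$.

For any $t_k\to\infty$, take (26) with $L_k=t_k^{-1/2}$. Proposition 6.2 gives (H1). By (16) and Lemma 4.1, (H2) holds with $z\equiv0$. So $\phi(r,t)\to0$ for each $r>0$.

Also $\phi\le C\Phi$ for $r\le\sqrt t$, and $\int_{\sqrt t}^\infty\phi\,r\,dr\le Ct\,\Phi(\sqrt t)\to0$. Hence $\Theta(\rho,t)\to0$ for each fixed $\rho$, and Lemma 4.1 gives statement 2.

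*1 ⇒ 3, and the last assertion.* Suppose $\phi_0(R)\ge c\Phi(R)$ for some large $R$, and let $u^\circ(0)=u_0^*$. The constants below do not depend on $R$.

By (11), $\phi_0^\#\ge c'\Phi(R)$ on $[2R,4R]$. After rescaling by $R$, the drift in (7) is bounded on this interval. So $\phi^\circ(3R,t)\ge c''\Phi(3R)$ for $t\le18R^2$, with $0<c''\le\frac12$.

By Lemma 2.4(a), $\phi^\circ(1,t)\ge\frac12c''\Phi(1)$ on $[9R^2,18R^2]$. Lemma 2.4(b), with $Y=1$ and $\mu$ small, gives $\|u(18R^2)\|_\infty\le C$. Both assertions follow. ∎

### The outer limit

Let $\zeta$ be a gauge and let $t_k\to\infty$. Define $u_k$ by (26), and put $z_k=r^\gamma\phi_k/\zeta(t_k)$. Suppose that

$$(P_1+P_2)[u_k]/\zeta(t_k)\to0\quad\text{in }L^1_{\rm loc}\big((0,\infty)\times(0,1]\big).\tag{27}$$

By the gauge bound, $z_k(\cdot,t)$ is bounded in $L^1_{\rm loc}$. By equicontinuity, $\phi_k\to0$ locally uniformly, so $\phi_k^2/\zeta(t_k)\to0$ in $L^1_{\rm loc}$.

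We can therefore pass to the limit in (14). Along a subsequence, $z_k(\cdot,t)$ converges weakly as a measure on $(0,\infty)$, for each $t\in(0,1]$, to a solution $z\ge0$ of
$$z_t=z_{rr}+\frac{N-1}r\,z_r .$$
By Lemma 4.1 the convergence is locally uniform on $(0,\frac12]\times[\frac12,1]$.

Locally uniformly in $t>0$, the $z_k$ are bounded near $r=0$, by Proposition 6.2 and the monotonicity of $r^\gamma\Phi$. By the gauge bound and interior estimates, $z$ has polynomial growth. As $N\ge2$, the origin is removable: compare with $\varepsilon r^{2-N}$, or with $\varepsilon|\log r|$ if $N=2$.

So $z$ is given by the radial heat kernel of dimension $N$. It is continuous up to $r=0$, and with $b_N=2^{1-N}/\Gamma(N/2)$,

$$z(0,1)=\lim_{\tau\to0}\ b_N\int_0^\infty z(r,\tau)\,e^{-r^2/(4(1-\tau))}\,r^{N-1}dr.\tag{28}$$

Propositions 6.1(b) and 6.2, together with (25), now give the following.

> **(∗)** If $z(0,1)>0$, then (3) holds along this subsequence of $t_k$, with $\lambda$ defined by $\Phi(\sqrt t/\lambda)=z(0,1)\,\zeta(t)$.

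### Proof of Theorem 2

We use Karamata's theorem and Potter's bounds [BGT]. Since $2<\theta<\beta+2$, we have $\Theta(\rho,0)\asymp\phi_0(\rho)$ for large $\rho$. By (16), $\zeta=\phi_0(\sqrt t)$ is a gauge.

Fix $\varepsilon>0$. Since $u_0/u_\star\to1$, the minimum in (11) equals $u_\star-u_0$ on $B_{(1-\varepsilon)r}$ outside a fixed ball. The function $r^{n-2}\phi_0(r)$ is regularly varying and tends to infinity. So $\phi_0^\#\sim\phi_0$, that is, $a(\cdot,0)=o(\phi_0)$.

Now (17), with $t_0=0$ and $\omega=\omega_{\beta,\sqrt{t_k}}$, gives (27), even up to $t=0$. Hence the passage to the limit in (14) is valid up to $t=0$, and $z(\cdot,\tau)\to r^{\gamma-\theta}$ weakly on $(0,\infty)$ as $\tau\to0$.

No mass is hidden at the origin, because (16) gives
$$\int_0^\rho z(r,\tau)\,r^{N-1}dr\le C\rho^{\beta+2-\theta}\qquad(\tau\le\rho^2).$$
The same bound controls large $r$. By (28),
$$z(0,1)=b_N\int_0^\infty r^{n-\gamma-\theta-1}e^{-r^2/4}\,dr=\kappa .$$
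As the sequence $t_k$ was arbitrary, (∗) proves the theorem. ∎

### Proof of Theorem 3

The bound (4) was proved in §2. Under the additional hypothesis, $M(0)<\infty$.

Both $\omega_{\beta,R}$ and $Q_{\omega_{\beta,R}}$ increase with $R$. Letting $R\to\infty$ in (16) and (15) gives, for $t\ge t'$,

$$M(t)+\int_{t'}^t\!\int_0^\infty\Big[\big(n-2-\tfrac\beta2\big)(\phi^2+P_1)+\tfrac\beta2P_2\Big]r^{\beta-1}dr\,d\tau\le M(t').\tag{29}$$

Subtract (15) for $R$ from (15) for $R'$, and let $R'\to\infty$. Since $r^\beta-\omega_{\beta,R}\asymp r^\beta\min(1,r^2/R^2)$, there is $\nu>0$ with

$$\int_R^\infty\phi(r,t)\,r^{\beta+1}dr\le CR^{-\nu}+CR^{-2}\int_0^tM\qquad(R\ge1).\tag{30}$$

**Claim.** Let $m$ be continuous and slowly varying, with $M\le Cm$. Suppose $t_k\to\infty$ and $M(tt_k)/m(t_k)\to1$ for each $t\in(0,1]$. Then (3) holds along $t_k$, with
$$\Phi(\sqrt t/\lambda)=b_N\,m(t)\,t^{-(\beta+2)/2}.$$

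*Proof of the claim.* Since $\Theta(\rho,t)\le\rho^{-\beta-2}M(t)$, the function $\zeta=m\,t^{-(\beta+2)/2}$ is a gauge. Inequality (29) gives (27).

We have $\int z_k(r,\tau)\,r^{N-1}dr=M(\tau t_k)/m(t_k)\to1$. By (30) and Karamata's theorem,
$$\limsup_{k\to\infty}\int_\rho^\infty z_k(r,\tau)\,r^{N-1}dr\le C\tau/\rho^2 .$$
The $z_k(\cdot,\tau)$ are also bounded near $0$. So $z(r,\tau)r^{N-1}dr$ has mass $1$, and it concentrates at $0$ as $\tau\to0$. By (28), $z(0,1)=b_N$, and (∗) proves the claim.

(a) Let $n\ge11$. By (12), $\phi\ge ct^{-(\beta+2)/2}$ on $[\sqrt t,2\sqrt t]$ for large $t$. So $M_\infty>0$. Apply the claim with $m\equiv M_\infty$.

(b) Let $n=10$ and fix $0<\alpha<\frac23$. We show that $F(t)=M(t)(\log t)^\alpha$ is bounded on $[2,\infty)$.

If it is not, there are $t_k\to\infty$ with $F(t_k)=\max_{[2,t_k]}F$. Since $M$ decreases, the function $m(t)=(\log t)^{-\alpha}\max_{[2,t]}F$ is slowly varying. It satisfies $m\ge M$ and $m(t_k)=M(t_k)$. Moreover

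$$M(t_k)\le M(t)\le M(t_k)\Big(\frac{\log t_k}{\log t}\Big)^\alpha\qquad(2\le t\le t_k).\tag{31}$$

So the claim applies, with $b_2=\frac12$. At $t=t_k$ we have $\log(\sqrt t/\lambda)\sim\frac34\log t$, and therefore
$$c_{10}\lambda^4\sim\frac{2M(t_k)}{3\,t_k\log t_k}.$$

By (3), Fatou's lemma and the formula for $c_{10}$ in Lemma 2.3,
$$6\int\phi(r,t_k)^2r^3dr\ge(1-o(1))\,c_{10}\lambda^4 .$$
On the other hand, divide (29) on $[t',t_k]$ by $t_k-t'$, let $t'\uparrow t_k$, and use (31). This gives
$$6\int\phi(r,t_k)^2r^3dr\le\frac{\alpha M(t_k)}{t_k\log t_k}.$$
These three relations contradict $\alpha<\frac23$.

Hence $M\le C(\log t)^{-\alpha}$. So $\zeta=t^{-3}(\log t)^{-\alpha}$ is a gauge, with $\lambda_\zeta^4\asymp t^{-1}(\log t)^{-1-\alpha}$. By Proposition 6.2, $h[u(t)](K\lambda_\zeta)\ge1$ for a fixed large $K$. Thus, for large $t$,
$$\|u(t)\|_\infty\ge c\,t^{1/2}(\log t)^{(1+\alpha)/2}.$$
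Letting $\alpha\uparrow\frac23$ and using (4) completes the proof. ∎
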